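\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
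\newtheorem{example}[subsection]{Example}

\title{The topology of real double coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ and $K$ be symmetric subgroups of a real reductive group $G$, and let $Q$ be the space of closed double cosets $HgK$. Helminck and Schwarz covered $Q$ by finitely many tori and described it over each stratum of a compact quotient. We describe all of $Q$, for arbitrary involutions, by gluing products of convex cells and Weyl chambers. We then prove that $Q$ is locally Cohen--Macaulay over the rationals, and we compute its local and its compactly supported cohomology. If $G$ has no compact factor, both are concentrated in the top degree, where their dimensions are given by counting cells.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an open subgroup of a real form of $U_\CC$, the complexification of a compact connected Lie group $U$. Let $\sigma$ and $\theta$ be holomorphic involutions of $U_\CC$ which commute with the real structure and preserve $G$, and let $H\subset G^\sigma$ and $K\subset G^\theta$ be open subgroups. No relation between $\sigma$ and $\theta$ is assumed. We study the space $Q$ of closed double cosets $HgK$. It carries the quotient topology for the map which sends $g$ to the unique closed double coset in $\overline{HgK}$. Its components can be treated one at a time \cite[\S2]{Ma}, so we suppose that
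\begin{equation}\label{eq:conn}
G=HG^0K .
\end{equation}

Let $G_0$, $H_0$ and $K_0$ be compatible maximal compact subgroups, and let $\lie g=\lie g_0\oplus\lie r$ be the Cartan decomposition. There is a natural map $Q\to Q_0:=H_0\backslash G_0/K_0$. Helminck and Schwarz \cite{HS} assume that $\sigma\theta$ has finite order on the connected center. They show that finitely many translated tori meet all closed double cosets, each principal one meeting just one torus \cite[Theorem 5.6]{HS}. They also describe $Q\to Q_0$ over each isotropy stratum separately \cite[Theorem 7.9]{HS}. Our aim is to put the pieces together and determine the topology of the result.

Let $\lie a$ be maximal abelian in $\lie g_0\cap(\lie h+\lie k)^\perp$. Then $Q_0=\lie a/\Gamma$ for a discrete group $\Gamma$. For $x\in\lie a$ put $V_x=\lie r\cap(\lie h+\Ad(\exp x)\lie k)^\perp$. The weights of $\lie a$ on $\lie r$ define a hyperplane arrangement in $\lie a$, and on each of its convex cells $P$ the space $V_x$ has a constant value $V_P$. This is the tangent space of a Riemannian symmetric space, so it has a closed Weyl chamber $C_P$. Let $r=\dim Q$. Theorem \ref{thm:main} and Corollary \ref{cor:tori} say the following.
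\begin{itemize}
\item Every closed double coset, principal or not, has the form $H\exp(v)\exp(x)K$ for exactly one $\Gamma$-orbit of pairs $(x,v)\in\bigsqcup_PP\times C_P$.
\item $Q$ is homeomorphic to $Y/\Gamma$, where $Y$ is glued from the polyhedra $\overline P\times C_P$ by explicit piecewise linear maps.
\item The polyhedra of dimension $r$ cover $Q$. This gives the covering theorem of \cite{HS} with no hypothesis on the center.
\end{itemize}

The space $Q$ usually branches, so it is not an orbifold, and the pieces $P\times C_P$ have various dimensions. Nevertheless its local cohomology behaves like that of a building. Call $P$ \emph{abelian} if $[V_P,V_P]=0$. Let $\F$ be a field whose characteristic does not divide the order of the Weyl group of $U$; characteristic zero is allowed.
\begin{itemize}
\item $Q$ is locally Cohen--Macaulay over $\F$: for every $z\in Q$ we have $H^i(Q,Q\setminus\{z\};\F)=0$ when $i\ne r$ (Theorem \ref{thm:CM}).
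\item If no nonzero ideal of $\lie g$ lies in $\lie g_0$, then $H^i_c(Q;\F)=0$ for $i\ne r$. Moreover, $\dim H^r_c(Q;\F)$ is the number of $\Gamma$-orbits of abelian cells $P$ whose stabilizer preserves the orientation of $P\times V_P$ (Theorem \ref{thm:top}).
\item For every $G$, the groups $H^i_c(Q;\R)$ are given by an explicit sum over the abelian cells (Theorem \ref{thm:general}).
\end{itemize}
The local vanishing is not a general property of real quotients: $\CC^3/\Un(1)$ is a cone over $\CC P^2$ and does not have it. Under a condition on the stabilizers we also show that the one-point compactification of $Q$ is homotopy equivalent to a wedge of $r$-spheres. For $G=\Sp(2n,\R)$ and $H=K=\GL(n,\R)$ with $n\ge3$ there are exactly eight spheres. Example \ref{ex:mobius} shows that the bundles over the strata of $Q_0$, stated to be products in \cite[Theorem 7.9]{HS}, can have monodromy.

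The parameterization of closed double cosets by Cartan subsets and the description of $Q_0$ are due to Matsuki \cite{Ma}; see \cite{Oh} for the alcove geometry of $Q_0$. The approach through the moment map theory of Heinzner and Schwarz \cite{HeS} is that of \cite{HS} and of Miebach \cite{Mi}. The papers \cite{Ma,HS,Mi} all impose the condition on the center, which Lemma \ref{lem:inner} removes by a simple device. Our slice arguments and Lemma \ref{lem:N} adapt theirs, and the chamber description of a single fiber is in \cite[\S7]{HS}. For two families of symplectic quotients the branching was described by Frauenfelder and Moreno \cite{FM} and by Moreno and Ruscelli \cite{MR}. Our decomposition is a relative of the Fox--Neuwirth cells \cite{FN}. The idea that a chamber with a wall contributes nothing to a compactly supported theory is familiar from Wassermann's work on $K$-theory \cite{Wa}. To our knowledge the global model and the theorems of \S\ref{sec:coh} are new. They rest on Proposition \ref{prop:key}, which shows that the pieces without a wall all have dimension $r$.

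\section{The involutions and the Kempf--Ness set}

After conjugating $\theta$ and $K$ by an element of $G^0$ and choosing $U$ suitably, we may suppose that the Cartan involution $\delta$ with fixed group $U$ commutes with $\sigma$, $\theta$ and the real structure \cite[2.1--2.3]{HS}. This step needs no condition on the center. A subscript $0$ on a subgroup denotes its intersection with $U$, and a superscript $0$ denotes its identity component. We write $gX$ for $\Ad(g)X$, and $\lie m^X$ for the centralizer in $\lie m$ of an element or subspace $X$.

\begin{lemma}\label{lem:inner}
There is a $G_0$-invariant inner product on $\lie g$ with the following properties.
\begin{enumerate}
\item $\lie g_0\perp\lie r$, and $\ad\xi$ is symmetric for $\xi\in\lie r$.
\item The orthogonal reflections with fixed spaces $\lie h$ and $\lie k$ are automorphisms of $\lie g$ commuting with $\delta$.
\item If $\lie a$ is maximal abelian in $\lie g_0\cap(\lie h+\lie k)^\perp$, then $\exp\lie a$ is compact.
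\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lie z$ be the center of $\lie g$. All three involutions preserve the decomposition
$$\lie g=[\lie g,\lie g]\oplus(\lie z\cap\lie g_0)\oplus(\lie z\cap\lie r),$$
which we declare orthogonal. On the first summand use $-B(X,\delta X')$, where $B$ is the Killing form. On the second use an inner product which is rational on the kernel of $\exp$. On the third use any inner product. Then (1) holds. The two reflections agree with $\sigma$ and $\theta$ on the first summand and preserve the other two, which gives (2).

In (3) we have $\lie a=\lie a'\oplus\lie a''$ with $\lie a'\subset[\lie g,\lie g]$ and $\lie a''\subset\lie z$. The closure of $\exp\lie a'$ is a torus of $G_0\cap(U,U)$ inverted by $\sigma$ and $\theta$, so it equals $\exp\lie a'$ by maximality. The space $\lie a''$ is the orthogonal complement in $\lie z\cap\lie g_0$ of a sum of two rational subspaces. Hence it is rational, and $\exp\lie a''$ is compact.
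\end{proof}

From now on $\sigma$ and $\theta$ denote these reflections. They need not come from automorphisms of $G$, and we use them only on $\lie g$. Their $(-1)$-eigenspaces are $\lie q=\lie h^\perp$ and $\lie p=\lie k^\perp$.

\begin{remark}
Some such change is unavoidable. For $G=\Un(1)^2$ with the involutions $(s,t)\mapsto(s,t\inv)$ and $(s,t)\mapsto(st,t\inv)$, the space $Q$ is a circle, but no nontrivial torus is inverted by both involutions.
\end{remark}

For $g\in G_0$ set
$$S_g=\lie g_0\cap\lie q\cap g\lie p,\qquad V_g=\lie r\cap\lie q\cap g\lie p,\qquad L_g=H_0\cap gK_0g\inv .$$
Let $\M=\{(g,\xi)\mid g\in G_0,\ \xi\in V_g\}$, embedded in $G$ by $(g,\xi)\mapsto\exp(\xi)g$. The group $H_0\times K_0$ acts on $\M$ by $(h,k)(g,\xi)=(hgk\inv,h\xi)$.

\begin{theorem}[Heinzner--Schwarz]\label{thm:KN}
The closure of each double coset contains a unique closed double coset. A double coset is closed if and only if it meets $\M$, and the inclusion of $\M$ in $G$ induces a homeomorphism $\M/(H_0\times K_0)\simeq Q$.
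\end{theorem}

This is \cite[10.2, 11.2, 11.15, 13.4, 13.5]{HeS}, applied as in \cite[\S\S1.2, 2.2]{Mi}. Those results do not involve the involutions. They require that $H\times K$ be closed and compatible with the Cartan decomposition, and that the moment map come from a $(U\times U)$-invariant strictly plurisubharmonic exhaustion of $U_\CC$. We use the exhaustion $\exp(\xi)g\mapsto\frac12|\xi|^2$. By \cite[Lemma 9.1]{HeS}, its derivatives along left and right translation by $\exp(t\eta)$, $\eta\in\lie r$, are $\langle\eta,\xi\rangle$ and $\langle\eta,g\inv\xi\rangle$. So the Kempf--Ness set is $\M$.

We write $[g,\xi]$ for the image of $(g,\xi)$ in $Q$. The space $Q$ is locally compact and Hausdorff. The proper function $|\xi|$ and the upper semicontinuous function $d=\dim V_g$ descend to it.

\section{Slices and linear models}

\begin{definition}
A \emph{linear model} is a pair $(\lie s,L)$, where $\lie s\subset\lie g$ is a subalgebra stable under $\sigma$ and $\delta$, and $L\subset H_0$ is a closed subgroup normalizing $\lie s$ with Lie algebra $\lie l=\lie s\cap\lie h\cap\lie g_0$. We put $S=\lie s\cap\lie q\cap\lie g_0$, $V=\lie s\cap\lie q\cap\lie r$ and
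$$Q(\lie s,L)=\{(y,\xi)\in S\times V\mid [y,\xi]=0\}/L .$$
A \emph{Cartan subspace} is a maximal element among the abelian subspaces $\lie b\oplus\lie t$ with $\lie b\subset S$ and $\lie t\subset V$.
\end{definition}

\subsection{Standard facts}\label{facts}
The algebras $\lie l\oplus S$, $\lie l\oplus V$ and $(\lie s\cap\lie g_0)\oplus i(\lie s\cap\lie r)$, with the involution $\sigma$, are Riemannian symmetric pairs. This has the following consequences \cite[Ch.~V \S6, Ch.~VII \S2]{Hel}.
\begin{enumerate}
\item The maximal abelian subspaces of $S$ are $L^0$-conjugate, and so are those of $V$.
\item If $\lie b\oplus\lie t$ is a Cartan subspace, then $\lie b\oplus i\lie t$ is maximal abelian in $S\oplus iV$. Hence all Cartan subspaces have the same dimension, the \emph{rank} of the model.
\item Let $\lie t\subset V$ be maximal abelian, and let $C\subset\lie t$ be a closed Weyl chamber for the roots of $\lie t$ in $[V,V]\oplus V$. Then $C\to V/L^0$ is a homeomorphism, and all pairs $(\lie t,C)$ are $L^0$-conjugate. If $[V,V]\ne0$, there is at least one root.
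\item The orthogonal complement of $[V,V]$ in $\lie l$ is an ideal which centralizes $V$. So the $L^0$-orbits in $V$ depend only on $V$, and they are points if $[V,V]=0$.
\end{enumerate}
If $X$ lies in $S$ or in $V$, it lies in a Cartan subspace. Hence $\lie s^X$, together with the stabilizer of $X$ in $L$, is a linear model of the same rank.

For $g\in G_0$ let $\tau_g=\Ad(g)\theta\Ad(g)\inv\sigma$. This is an orthogonal automorphism of $\lie g$ with fixed algebra
$$\lie g^{(g)}=(\lie h\cap g\lie k)\oplus(\lie q\cap g\lie p).$$
Thus $(\lie g^{(g)},L_g)$ is a linear model, with $S=S_g$ and $V=V_g$. For $y\in S_g$ we have
\begin{equation}\label{eq:tau}
\tau_{\exp(y)g}=e^{2\ad y}\tau_g=\tau_ge^{2\ad y}.
\end{equation}

\begin{proposition}\label{prop:slice}
The rank $r$ of $(\lie g^{(g)},L_g)$ does not depend on $g$. Let $\xi\in V_g$, let $\lie s=(\lie g^{(g)})^\xi$, and let $L$ be the stabilizer of $\xi$ in $L_g$. Then $(\lie s,L)$ has rank $r$, and the germ of $Q$ at $[g,\xi]$ is homeomorphic to the germ of the cone $Q(\lie s,L)$ at its vertex.
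\end{proposition}

\begin{proof}
The normal space to $H_0gK_0$ at $g$, translated on the right to $e$, is $S_g$. The isotropy group is $L_g$, acting by $\Ad$. So the points $\exp(y)g$, with $y\in S_g$ small, form a slice for $H_0\times K_0$. In \eqref{eq:tau} the two factors are commuting semisimple operators, and the eigenvalues of $e^{2\ad y}$ are close to $1$. Therefore
\begin{equation}\label{eq:near}
\lie g^{(\exp(y)g)}=(\lie g^{(g)})^y\qquad\text{for small }y\in S_g .
\end{equation}
It follows that the rank is locally constant on $Q_0$, which is connected by \eqref{eq:conn}. It also follows that the part of $Q$ over a neighborhood of $H_0gK_0$ is the subset $\{|y|<\epsilon\}$ of $Q(\lie g^{(g)},L_g)$.

Now apply the slice theorem to the action of $L_g$ on $V_g$ at $\xi$. The normal space is $(V_g)^\xi$. For small $\eta\in(V_g)^\xi$, the kernel of $\ad(\xi+\eta)$ is the common kernel of the commuting symmetric operators $\ad\xi$ and $\ad\eta$. Hence $(y,\eta)\mapsto[\exp(y)g,\xi+\eta]$ gives the required homeomorphism of germs.
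\end{proof}

\section{The compact quotient and its cells}

We shall need the same constructions for $Q$ and for its linear models, so we treat two cases together.

In the \emph{global case}, $\lie a$ is maximal abelian in $S_e$. For $x\in\lie a$ we write $S_x$, $V_x$, $L_x$ and $[x,\xi]$ for the objects attached to $g=\exp x$. Let $\Lambda$ be the kernel of $\exp$ on $\lie a$, which is a lattice by Lemma \ref{lem:inner}. Put
$$N=\{(a,h)\in\lie a\rtimes N_{H_0}(\lie a)\mid \exp(-a)h\in K_0\}.$$
This is a closed subgroup, because $(a,h)\mapsto\exp(-a)h$ is a homomorphism.

In the \emph{linear case}, $Q$ stands for $Q(\lie s,L)$, where $(\lie s,L)$ has rank $r$, and $\lie a$ is maximal abelian in $S$. Here $S_x$, $V_x$ and $L_x$ are the centralizers of $x$ in $S$, $V$ and $L$, and $d=\dim V_x$. We put $\Lambda=0$ and $N=\{0\}\times N_L(\lie a)$.

In both cases $S_x$, $V_x$ and $L_x$ come from a linear model of rank $r$. Moreover, $\lie a$ is maximal abelian in $S_x$, and $V_{x+y}=(V_x)^y$ for small $y\in\lie a$. In the global case these two statements follow from \eqref{eq:tau} and \eqref{eq:near}. Set
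$$E=\{(x,\xi)\mid x\in\lie a,\ \xi\in V_x\},\qquad \Gamma=N/N^0 .$$
An element $n=(a,h)$ of $N$ acts on $E$ by $n(x,\xi)=(hx+a,h\xi)$. It does not change the point $[x,\xi]\in Q$, and $hL_xh\inv=L_{nx}$.

The next lemma follows \cite[\S3]{Ma} and \cite[Proposition 4.3]{HS}.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item $N^0$ fixes $\lie a$ pointwise and lies in every $L_x^0$. The group $\Lambda$ is normal of finite index in $\Gamma$.
\item The map $E\to Q$ is surjective.
\item Two points $(x,\xi)$ and $(y,\eta)$ of $E$ have the same image if and only if $(y,\eta)=n(x,l\xi)$ for some $n\in N$ and $l\in L_x^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the global case. Let $(a,X)$ lie in the Lie algebra of $N$. Then $X\in\lie h$ and $X-a\in\lie k$. Since $a\perp\lie h+\lie k$, we get $a=0$ and $X\in\lie h\cap\lie k$. Also $[X,\lie a]$ lies in $\lie a$ and is orthogonal to $\lie a$, so it is zero. This proves the assertions about $N^0$. The group $N/\Lambda$ is compact, so $\Gamma/\Lambda$ is finite.

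By \eqref{eq:conn}, every orbit of $H_0\times K_0$ in $G_0$ meets $(G_0)^0$. A shortest geodesic $\exp(ty)$ from $e$ to the orbit realizes the distance between that orbit and $H_0K_0$. Hence $y\in S_e$, and $L_e^0$ moves $y$ into $\lie a$. This proves (2).

For (3), suppose that $h\in H_0$ satisfies $h\exp(x)K_0=\exp(y)K_0$ and $h\xi=\eta$. Then $hS_x=S_y$, so $\lie a$ and $h\inv\lie a$ are both maximal abelian in $S_x$. Choose $l\in L_x^0$ such that $h'=hl\inv$ normalizes $\lie a$, and put $a=y-h'x$. Then
$$\exp(-a)h'=\exp(-y)h'\exp(x)\in K_0 .$$
So $n=(a,h')$ lies in $N$, and $n(x,l\xi)=(y,\eta)$. The converse is clear.

In the linear case (2) follows from \ref{facts}(1), and the proofs of (1) and (3) apply with $a=0$.
\end{proof}

\subsection{Walls and cells}
In the global case, decompose $\lie r_\CC$ into joint eigenspaces $\lie r_\alpha$ for $\ad\lie a$ and $\tau_e$. Here a \emph{weight} $\alpha$ is a pair $(\lambda,\epsilon)$, with $\ad x$ acting by $i\lambda(x)$ and $\tau_e$ acting by $\epsilon$, $|\epsilon|=1$. Call $\alpha$ \emph{active} at $x$ if $\epsilon e^{2i\lambda(x)}=1$. In the linear case decompose $(\lie s\cap\lie r)_\CC$ under $\ad\lie a$, put $\epsilon=1$, and call $\alpha$ active at $x$ if $\lambda(x)=0$. In both cases $\sigma$ exchanges the weights $(\lambda,\epsilon)$ and $(-\lambda,\epsilon\inv)$, and
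\begin{equation}\label{eq:V}
(V_x)_\CC=(1-\sigma)\bigoplus_{\alpha\text{ active at }x}\lie r_\alpha .
\end{equation}

A weight with $\lambda\ne0$ is active on a union of parallel hyperplanes, which we call \emph{walls}. The walls form a locally finite arrangement in $\lie a$. Its relatively open faces, of all dimensions, are the \emph{cells}. The weights of $\lie a$ on $\lie g_0$ play no part in this definition. For a cell $P$, let $\lie a_P$ be the linear subspace parallel to $P$.

\begin{lemma}\label{lem:cells}
Let $P$ be a cell.
\begin{enumerate}
\item $V_x$ has the same value $V_P$ for all $x\in P$, and $V_P\subset V_x$ for all $x$ in the affine span of $P$.
\item If $P'\subset\overline P$ is another cell, then $V_P\subsetneq V_{P'}$.
\item $\lie a_P$ is the centralizer of $V_P$ in $\lie a$.
\item The cells are the connected components of the level sets of $d$ on $\lie a$. The group $\Gamma$ permutes them, with finitely many orbits.
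\end{enumerate}
\end{lemma}

\begin{proof}
The set of active weights is constant on $P$, and these weights stay active on its affine span. On $P'$ some further weight with $\lambda\ne0$ is active. For such a weight $1-\sigma$ and $1+\sigma$ are injective on $\lie r_\alpha$. So \eqref{eq:V} gives (1) and (2).

The space $\lie a_P$ is the common kernel of the forms $\lambda$ of the weights active on $P$. For $X\in\lie r_\alpha$ and $y\in\lie a$ we have $[y,(1-\sigma)X]=i\lambda(y)(1+\sigma)X$, and (3) follows.

By (2) each cell is closed in its level set, and by local finiteness it is also open there. Since $\Gamma$ preserves $d$, it permutes the cells. There are finitely many orbits because in the global case $\lie a/\Lambda$ is compact, and in the linear case there are finitely many cells.
\end{proof}

For each cell choose a maximal abelian subspace $\lie t_P\subset V_P$ and a closed Weyl chamber $C_P\subset\lie t_P$. By Lemma \ref{lem:cells}(3) the space $\lie a_P\oplus\lie t_P$ is abelian, so $\dim P+\dim C_P\le r$. We call $P$ \emph{full} if equality holds, and \emph{abelian} if $[V_P,V_P]=0$.

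\begin{proposition}\label{prop:key}
\begin{enumerate}
\item Every abelian cell is full.
\item Every point of $Q$ has the form $[x,\xi]$ with $x\in\overline P$ and $\xi\in V_P$ for some full cell $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x,\xi)\in E$, and let $\lie t\ni\xi$ be maximal abelian in $V_x$. Extend $\lie t$ to a Cartan subspace $\lie b\oplus\lie t$ of $S_x\oplus V_x$. It has dimension $r$, and there is an $l\in L^0_x$ with $l\lie b\subset\lie a$.

Suppose that $x$ lies in an abelian cell $P$. Then $\lie t=V_P$, so $l\lie t=V_P$. Hence $l\lie b$ centralizes $V_P$, and $l\lie b\subset\lie a_P$ by Lemma \ref{lem:cells}(3). This proves (1).

For (2), replace $\xi$, $\lie b$ and $\lie t$ by their images under $l$. For small $y\in\lie b$ we then have $\lie t\subset(V_x)^y=V_{x+y}$. A small ball about $x$ in $x+\lie b$ is covered by finitely many cells, all having $x$ in their closure. One of the cells meeting it, say $P$, has dimension at least $\dim\lie b$. Since $\lie t\subset V_P$, this cell is full.
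\end{proof}

\section{Assembling the quotient}

By \ref{facts}(3) and (4) we may identify $C_P$ with $V_P/L_x^0$, independently of $x\in P$. If $P'\subset\overline P$, the inclusion $V_P\subset V_{P'}$ induces a map
$$f_{P'P}\colon C_P\to C_{P'} .$$
To compute it, conjugate $\lie t_P$ into $\lie t_{P'}$ by an element of $L^0_{x'}$, $x'\in P'$, and then take dominant representatives. Thus $f_{P'P}$ is piecewise linear and preserves norms. Similarly, $n\in N$ induces a map $C_P\to C_{nP}$, which by \ref{facts}(3) is the restriction of a linear isometry $\lie t_P\to\lie t_{nP}$. By Lemma \ref{lem:N}(1) it depends only on the class of $n$ in $\Gamma$.

Let $Y$ be the quotient of $\bigsqcup_P\overline P\times C_P$ in which $(x,v)\in\overline P\times C_P$ is identified with $(x,f_{P'P}(v))\in\overline{P'}\times C_{P'}$ whenever $x\in\overline{P'}\subset\overline P$. The group $\Gamma$ acts on $Y$. Let $\Gamma_P$ be the stabilizer of $P$, and let $Q_P$ be the image of $P\times C_P$ in $Q$.

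\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The map $(x,v)\mapsto[x,v]$ induces a homeomorphism $Y/\Gamma\simeq Q$.
\item Let $P$ run through representatives of the finitely many $\Gamma$-orbits of cells. Then $Q$ is the disjoint union of the $Q_P$, these are the connected components of the level sets of $d$, and
$$Q_P\simeq(P\times C_P)/\Gamma_P .$$
\item The polyhedra $\overline P\times C_P$ of dimension $r$ cover $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Phi\colon\bigsqcup_P\overline P\times C_P\to Q$ is continuous, factors through $Y/\Gamma$, and is surjective by Lemma \ref{lem:N}(2). Each point of $Y$ has a representative in some $P\times C_P$. By Lemma \ref{lem:N}(3), two such representatives have the same image exactly when they lie in one $\Gamma$-orbit. So $Y/\Gamma\to Q$ and $(P\times C_P)/\Gamma_P\to Q_P$ are bijective, and the $Q_P$ partition $Q$.

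Every compact subset of $Q$ lies in the image of a compact set under $\Phi$. Indeed, $|v|$ is bounded on it, and $x$ can be kept in a compact subset of $\lie a$, which meets finitely many cells. Here we translate by $\Lambda$ in the global case, and use that $|x|$ is continuous on $Q$ in the linear case. Since $Q$ is locally compact and Hausdorff, $\Phi$ is a quotient map. This proves (1).

For the same reason $E\to Q$ is a quotient map. It remains one over the locally closed set $\{d=m\}$. By Lemma \ref{lem:cells}(4), the preimage of this set is the topological disjoint union of the $P\times V_P$ with $\dim V_P=m$, and $N$ permutes them. Hence each such $Q_P$ is open and closed in $\{d=m\}$, and $P\times V_P\to Q_P$ is a quotient map. It factors through $P\times C_P$, and (2) follows. Part (3) is Proposition \ref{prop:key}(2).
\end{proof}

For a full cell $P$ with affine span $F$, put $T_P=\exp(\lie t_P)\exp(F)$. This is a translate of the $r$-dimensional connected abelian group $\exp(\lie t_P\oplus\lie a_P)$, and it lies in $\M$ by Lemma \ref{lem:cells}(1). Call the closed double coset $[x,\xi]$ \emph{regular} if $(S_x\oplus V_x)^\xi$ is abelian.

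\begin{corollary}\label{cor:tori}
In the global case, let $P_1,\dots,P_s$ be full cells whose affine spans represent the $\Gamma$-orbits of affine spans of full cells. Every closed double coset meets some $T_{P_j}$, and a regular one meets only one of them.
\end{corollary}

\begin{proof}
Cells with the same span have the same $V_P$, so the first assertion follows from Theorem \ref{thm:main}(3).

Let $P$ and $P'$ be full, with spans $F$ and $F'$. Suppose that $(h,k)\in H_0\times K_0$ carries a point $\exp(\xi)\exp(x)\in T_P$ of a regular double coset to $\exp(\xi')\exp(x')\in T_{P'}$. By dimension, $(S_x\oplus V_x)^\xi=\lie a_P\oplus\lie t_P$, and similarly at the second point. Hence $h\lie a_P=\lie a_{P'}$, and $h\exp(x+y)k\inv=\exp(x'+hy)$ for all $y\in\lie a_P$. By Lemma \ref{lem:N}(3), $F$ is covered by the countably many $\Gamma$-translates of $F'$. They have the same dimension as $F$, so one of them equals $F$.
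\end{proof}

\begin{remark}
Under the hypothesis of \cite{HS}, the inner product can be chosen so that the original involutions are orthogonal. The map $g\mapsto g\theta(g)\inv$ used there sends $\exp(\xi)\exp(x)$ to $\exp(2\xi)\exp(2x)$, and principal orbits are regular \cite[Remark 3.6]{HS}. So Corollary \ref{cor:tori} contains \cite[Theorem 5.6]{HS}.
\end{remark}

\section{Cohomology of the quotient}\label{sec:coh}

We write $\widehat Z$ for the one-point compactification of a space $Z$. In both of our cases, $Q$ is the orbit space of a real algebraic subset of a representation of a compact group. Generators of the invariants embed $Q$ as a closed semialgebraic set, in which the sets $Q^{\ge m}=\{d\ge m\}$ are closed and semialgebraic. So $\widehat Q$ has a finite triangulation in which the sets $Q^{\ge m}\cup\{\infty\}$ are subcomplexes \cite[Theorem 9.2.1]{BCR}. By Theorem \ref{thm:main}, $Q$ has pure dimension $r$.

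In the global case let $\lie c$ be the centralizer of $\lie r$ in $\lie a$, that is, the common kernel of the forms $\lambda$. The centralizer of $\lie r$ in $\lie g_0$ is an ideal of $\lie g$, so $\lie c=0$ if no nonzero ideal lies in $\lie g_0$. Each $\lambda\ne0$ gives a periodic family of walls. Hence every cell is invariant under translation by $\lie c$ and bounded modulo $\lie c$. In the linear case we set $\lie c=0$ by convention. Whenever $\lie c=0$, the groups $\Gamma_P$ are finite.

Let $P$ be abelian. Then $C_P=V_P$, and the linear parts of $\Gamma_P$ form a finite group $W_P$ of isometries of $\lie a_P\oplus V_P$. Let $\varepsilon_P\colon\Gamma_P\to\{\pm1\}$ be the determinant on $(\lie a_P/\lie c)\oplus V_P$. Define
$$b=\#\{\Gamma\text{-orbits of abelian cells }P\text{ with }\varepsilon_P=1\}.$$
Throughout, $\F$ is a field whose characteristic does not divide the order of the Weyl group $W$ of $U$.

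\begin{lemma}\label{lem:half}
Let $C$ be a closed chamber of a nontrivial finite reflection group. Let a group $\Omega$ act on $C$ by linear isometries, and on a space $Z$ by homeomorphisms. Then
$$(Z\times C)/\Omega\simeq[0,\infty)\times\big((Z\times\partial C)/\Omega\big).$$
\end{lemma}

\begin{proof}
The inward unit normals $\nu_1,\dots,\nu_k$ of $C$ are linearly independent and are permuted by $\Omega$. So the unique vector $u$ in their span with $\langle\nu_j,u\rangle=1$ for all $j$ is fixed. The map $[0,\infty)\times\partial C\to C$, $(t,v)\mapsto v+tu$, is an equivariant homeomorphism. Its inverse is given by $t=\min_j\langle\nu_j,\cdot\,\rangle$.
\end{proof}

\begin{proposition}\label{prop:pieces}
\begin{enumerate}
\item If $P$ is not abelian, then $\widehat{Q_P}$ is contractible, and $H^*_c(Q_P)=0$ with any coefficients.
\item If $P$ is abelian and $\lie c=0$, then $Q_P\simeq\R^r/W_P$, and $|W_P|$ divides $|W|$.
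\end{enumerate}
\end{proposition}

\begin{proof}
In (1), Theorem \ref{thm:main}(2), \ref{facts}(3) and Lemma \ref{lem:half} show that $Q_P$ is the product of $[0,\infty)$ with a locally compact space. Both assertions follow.

In (2), the finite group $\Gamma_P$ fixes a point of the convex set $P$. Radial stretching from this point identifies $P$ equivariantly with $\lie a_P$. So $Q_P\simeq(\lie a_P\oplus V_P)/W_P$, and $\lie a_P\oplus V_P$ has dimension $r$ by Proposition \ref{prop:key}(1). Finally, $W_P$ is induced by elements of $U$ normalizing the abelian subalgebra $\lie a_P\oplus iV_P$ of $\lie u$. Fix a maximal torus whose Lie algebra contains this subalgebra. By conjugacy of maximal tori in the centralizer, each such element acts on the subalgebra as an element of $W$ does. So $W_P$ is a subquotient of $W$.
\end{proof}

\begin{theorem}\label{thm:top}
In the linear case, and in the global case with $\lie c=0$, we have
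$$H^i_c(Q;\F)=0\quad\text{for }i\ne r,\qquad\dim H^r_c(Q;\F)=b .$$
\end{theorem}

\begin{proof}
Let $P$ be abelian. By Proposition \ref{prop:pieces}(2) and transfer, $H_c^*(Q_P;\F)=H^*_c(\R^r;\F)^{W_P}$. If $\varepsilon_P=1$, this is $\F$ in degree $r$. Otherwise $|W_P|$ is even, so the characteristic is not $2$, and the invariants vanish. The other cells contribute nothing, by Proposition \ref{prop:pieces}(1).

Thus the compactly supported cohomology of each set $\{d=m\}=Q^{\ge m}\setminus Q^{\ge m+1}$ lies in degree $r$. By descending induction on $m$, the long exact sequences reduce to
$$0\to H^r_c(\{d=m\};\F)\to H^r_c(Q^{\ge m};\F)\to H^r_c(Q^{\ge m+1};\F)\to0,$$
all other groups being zero. Adding dimensions gives $b$.
\end{proof}

For the rest of the paper we are in the global case.

\begin{theorem}\label{thm:CM}
The space $Q$ of closed double cosets is locally Cohen--Macaulay over $\F$. That is, for every $z\in Q$,
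$$H^i(Q,Q\setminus\{z\};\F)=0\qquad\text{for }i\ne r .$$
In degree $r$ the dimension is the number $b$ of the linear model attached to $z$ in Proposition \ref{prop:slice}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:slice} and excision, we may replace $Q$ by $Q'=Q(\lie s,L)$ and $z$ by the vertex. Since $Q'$ is an open cone over a compact polyhedron, $H^*(Q',Q'\setminus\{z\};\F)=H^*_c(Q';\F)$. Now apply the linear case of Theorem \ref{thm:top}.
\end{proof}

Scaling $\xi$ retracts $Q$ onto $Q_0=\lie a/\Gamma$, so the ordinary cohomology $H^*(Q;\R)=(\wedge^*\lie a^*)^\Gamma$ sees only the compact groups. With compact supports the answer is as follows.

\begin{theorem}\label{thm:general}
Let $c=\dim\lie c$. For every $j\in\Z$,
$$H_c^{r-c+j}(Q;\R)\simeq\bigoplus_P\big(\wedge^j\lie c^*\otimes\varepsilon_P\big)^{\Gamma_P},$$
where $P$ runs through representatives of the $\Gamma$-orbits of abelian cells. In particular $H^i_c(Q;\R)=0$ for $i<r-c$.
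\end{theorem}

\begin{proof}
Let $E'\subset E$ be the union of the $P\times V_P$ with $P$ abelian. It is open by Lemma \ref{lem:cells}(2). By Lemma \ref{lem:N}(3) and \ref{facts}(4), its image is an open subset $E'/\Gamma$ of $Q$. Filtering the complement by $d$ and using Proposition \ref{prop:pieces}(1), we get $H_c^*(Q;\R)=H^*_c(E'/\Gamma;\R)$.

The forms $\lambda$ take values in $2\pi\Z$ on $\Lambda$, so $\lie c$ is rational. The linear parts of $\Gamma$ form a finite group preserving $\Lambda$ and $\lie c$. Hence $\lie c$ has an invariant rational complement $\lie n$ in $\lie a$. The subgroup $\Lambda'=(\Lambda\cap\lie c)\oplus(\Lambda\cap\lie n)$ is normal in $\Gamma$, with finite quotient $\Gamma'$. We have $E'/\Lambda'=T\times Z$, where
$$T=\lie c/(\Lambda\cap\lie c),\qquad Z=\{(x,\xi)\in E'\mid x\in\lie n\}/(\Lambda\cap\lie n),$$
and $\Gamma'$ acts diagonally.

Each $P\cap\lie n$ is bounded, so no nonzero translation preserves it. The level sets of $d$ in $Z$ are therefore finite disjoint unions of spaces $(P\cap\lie n)\times V_P$. By Proposition \ref{prop:key}(1), each of these is homeomorphic to $\R^{r-c}$. As in the proof of Theorem \ref{thm:top}, $H_c^*(Z;\R)$ lies in degree $r-c$. As a $\Gamma'$-module it is the direct sum of the modules induced from the characters $\varepsilon_P$ of the images of the $\Gamma_P$. Since $H^j(T;\R)=\wedge^j\lie c^*$, the K\"unneth formula, transfer and Frobenius reciprocity give the result.
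\end{proof}

\begin{theorem}\label{thm:wedge}
Suppose that $\lie c=0$ and $r\ge1$, and that for each abelian cell the group $W_P$ is trivial or contains a reflection. Then $\widehat Q$ is homotopy equivalent to a wedge of $b$ spheres of dimension $r$.
\end{theorem}

\begin{proof}
Suppose that $W_P$ contains a reflection. Then $\R^r/W_P=C/\Omega$, where $C$ is a chamber of the subgroup generated by the reflections and $\Omega$ is the stabilizer of $C$. By Lemma \ref{lem:half}, $\widehat{Q_P}$ is contractible. Hence $b$ of the spaces $\widehat{Q_P}$ are $r$-spheres, and the rest are contractible.

The successive quotients of the subcomplexes $Q^{\ge m}\cup\{\infty\}$ are wedges of these spaces. By descending induction each subcomplex is connected, is simply connected if $r\ge2$, and has free reduced integral homology lying in degree $r$. For $r\ge2$ we conclude by the theorems of Hurewicz and Whitehead. For $r=1$, $\widehat Q$ is a connected graph.
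\end{proof}

\section{Examples}

In these examples the given involutions are already orthogonal.

\begin{example}\label{ex:mobius}
Let $G=\Un(1)^2\times\PGL(2,\R)$ and $s=\diag(1,-1)$, and put
$$\sigma(t_1,t_2,g)=(t_1\inv,t_2\inv,sgs),\qquad\theta(t_1,t_2,g)=(t_2,t_1,{}^tg\inv).$$
For $K=G^\theta$, the space $G/K$ is the product of a circle, with coordinate $z=t_1/t_2$, and the hyperbolic plane. We have $G^\sigma=\{\pm1\}^2\times D$, where $D$ is the stabilizer of a geodesic. Let $\chi\colon D\to\{\pm1\}$ record whether the two sides of the geodesic are exchanged, and let $H=\{(t_1,t_2,g)\in G^\sigma\mid t_1t_2=\chi(g)\}$. If $v$ is the signed distance to the geodesic, then
$$Q=(S^1\times\R)/\big((z,v)\sim(-z,-v)\big),$$
which is a M\"obius band.

The hypotheses of \cite{HS} hold here. The torus $\exp\lie a$ is central, so it is a single isotropy stratum. Yet $Q\to Q_0$ is not a product. So the second assertion of \cite[Theorem 7.9]{HS} must allow for monodromy. In Theorem \ref{thm:main} it is carried by the action of $\Gamma_P$ on $C_P$.
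\end{example}

\begin{example}
Let $G=\Sp(2n,\R)$, let $\sigma=\theta$ be conjugation by $\diag(I,-I)$, and let $H=K=\GL(n,\R)$. Then $Q$ is the quotient of the space of Wonenburger matrices studied in \cite{FM,MR}. For $n=1$ it is the graph of \cite[Example 5.9]{HS}. We claim that $\widehat Q$ is homotopy equivalent to a wedge of $b$ spheres of dimension $n$, where
$$b=4\ \ (n=1),\qquad b=7\ \ (n=2),\qquad b=8\ \ (n\ge3).$$

Here $G_0=\Un(n)$ acts on $\lie r$ as on complex symmetric matrices, and $\lie a=\{i\diag(x_1,\dots,x_n)\}$. The space $V_x$ consists of the real symmetric matrices whose $(j,k)$ entry vanishes unless $x_j+x_k\in\pi\Z$. The group $\Gamma$ is generated by the translations $\pi\Z^n$ and the signed permutation matrices; the signs act trivially on $\lie a$.

Given a cell $P$, call $j$ and $k$ partners if $x_j+x_k\in\pi\Z$ on $P$, allowing $j=k$. Then $P$ is abelian exactly when each index has at most one partner. There are three kinds of abelian cells.

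\smallskip\noindent
Case 1: Two distinct indices $j$, $k$ are partners. Then the sign change in position $j$ is a reflection in $W_P$.

\smallskip\noindent
Case 2: There is no such pair, but $x_j-x_k\in\pi\Z$ at some point of $P$, with $j\ne k$. Then neither $j$ nor $k$ has a partner. The affine reflection in this hyperplane lies in $\Gamma_P$ and gives a reflection in $W_P$.

\smallskip\noindent
Case 3: The distances $t_j$ from $x_j$ to $\pi\Z$ are distinct throughout $P$. Then $V_P$ consists of diagonal matrices and $W_P$ is trivial. Modulo $\Gamma$ we have $x_j=\pm t_j$ with $0\le t_1<\dots<t_n\le\pi/2$. The orbit of $P$ is determined by whether $t_1=0$, whether $t_n=\pi/2$, and the signs of the remaining coordinates. Such data define a cell exactly when these signs alternate, since the facet $t_j=t_{j+1}$ must lie in a wall.

\smallskip
In Case 3 the number of remaining coordinates is $n$, $n-1$, $n-1$ or $n-2$, the last being impossible for $n=1$. There are two alternating patterns if this number is positive, and one if it is zero. Theorem \ref{thm:wedge} now proves the claim.
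\end{example}

\begin{example}
Let $G=G_1\times G_1$, with $H=K$ the diagonal. Then $Q$ is the space of closed conjugacy classes of $G_1$. Suppose that $G_1$ is a noncompact real form of a simply connected complex simple group and has a compact Cartan subgroup $T$.

Identify $\lie a$ with the Lie algebra of $T$ so that $x$ corresponds to the class of $\exp x$, and let $\exp x$ act on root spaces by $e^{2\pi i\alpha(x)}$. The walls are the hyperplanes $\alpha(x)\in\Z$ with $\alpha$ noncompact. The group $\Gamma$ is the semidirect product of the coroot lattice and the Weyl group $W_c$ of the compact roots. On a wall $V_x$ contains the noncompact part of a copy of $\lie{su}(1,1)$, so the abelian cells are the open ones.

If an open cell meets a hyperplane $\alpha(x)\in\Z$ with $\alpha$ compact, its stabilizer contains the reflection in that hyperplane. Otherwise it is an alcove with only noncompact walls, and its stabilizer is trivial. Alcoves modulo the coroot lattice correspond to positive systems. So $\widehat Q$ is homotopy equivalent to a wedge of $b$ spheres, where $b$ is the number of $W_c$-orbits of positive systems whose simple roots and highest root are all noncompact.

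This gives $b=2$ for $\Sp(2n,\R)$ and $\SU(n,n)$, and $b=0$ for $\SU(p,q)$ with $p\ne q$. As a consequence, the characteristic polynomial map $\SU(n+1,n)\to\R^{2n}$ has no continuous section. Indeed, it factors through a proper map $Q\to\R^{2n}$, and a section would embed $H_c^{2n}(\R^{2n};\R)$ in $H^{2n}_c(Q;\R)=0$. This agrees with the exclusion of type $A_{2n}$ from Steinberg's construction of a rational cross-section \cite[\S9]{St}.
\end{example}

\begin{example}
Some restriction on the characteristic is necessary in Theorem \ref{thm:CM}. Let $p$ be an odd prime, and let $Q$ be the space of semisimple conjugacy classes of $\PGL(p,\CC)$, so that $r=2p-2$. Let $\zeta$ be a primitive $p$th root of unity. Near the class of $\diag(1,\zeta,\dots,\zeta^{p-1})$, the space $Q$ is the quotient of $\CC^{p-1}$ by a cyclic group of order $p$ acting freely away from $0$. The link is a lens space. So the local cohomology with coefficients in $\Z/p$ is nonzero in degree $2<r$.
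\end{example}

\end{document}
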